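\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\loc}{\mathrm{loc}}

\title[Global soliton-potential dynamics]{Global soliton-potential dynamics for the nonlinear Schr\"odinger equation in $\R^3$: from weak to semiclassical potentials}
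\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55; 37K40}
\keywords{Soliton-potential interaction; Semiclassical limit; Asymptotic stability; Exterior Strichartz estimates.}

\begin{document}

\begin{abstract}
We study an NLS soliton in $\R^3$ deflected by a potential $\kappa^2V(\epsilon x)$, for all amplitudes $\epsilon\le\kappa\le1$. Deng, Soffer and Yao treated $\kappa=\epsilon$. At $\kappa=1$, the semiclassical regime, the velocity changes by an amount of order one. We prove that the soliton follows any escaping classical trajectory for all time, with a remainder of the optimal size $\kappa^2\epsilon^2$. This needs only the usual conditions for orbital stability, and $V$ may have long range. Under the spectral assumptions of Deng, Soffer and Yao we prove asymptotic stability for short-range potentials, with no hypothesis on their bound states or resonances. We also show that escape cannot be omitted from the hypotheses. For a weak radial bump we classify all solutions, escaping or not, in a neighborhood of the solitons that is independent of $\epsilon$.
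\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the nonlinear Schr\"odinger (NLS) equation in $\R^3$
\begin{equation}\label{nls}
i\partial_tu=-\tfrac12\Delta u+Wu-F(|u|^2)u,\qquad W(x)=\kappa^2V(\epsilon x),\qquad u(0)=u_0,
\end{equation}
where $0<\epsilon\ll1$ and $\epsilon\le\kappa\le1$. The datum $u_0$ is close in $H^1$ to a soliton
\[
w_\sigma(x)=e^{i\gamma+iv\cdot(x-a)}\phi_\mu(x-a),\qquad \sigma=(a,v,\gamma,\mu),
\]
whose profile solves
\begin{equation}\label{ground}
-\tfrac12\Delta\phi_\mu+\mu\phi_\mu-F(\phi_\mu^2)\phi_\mu=0 .
\end{equation}

Deng, Soffer and Yao \cite{DSY} studied the case $\kappa=\epsilon$, with $0\le V\in C_c^\infty$ and with $u_0$ an exact soliton of speed $O(\epsilon)$. Under spectral assumptions recalled below, they showed that an outgoing solution splits into a soliton and a free wave, with a remainder $O(\epsilon^\alpha)$, $\alpha<2$. In the units of \eqref{nls}, their potential changes the velocity by $O(\epsilon)$. For $\kappa=1$, \eqref{nls} is the semiclassical NLS equation on the scale of the soliton, and the change is of order one. We treat the whole range, under the following hypotheses.

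\smallskip
(A1) $F$ is real, and $g(z)=F(|z|^2)z$ is $C^2$ on $\mathbb C=\R^2$, with $g'(0)=0$ and $|g''(z)|\lesssim|z|^\nu+|z|^3$ for some $\frac13<\nu\le1$.

(A2) For $\mu$ near $\mu_0>0$, \eqref{ground} has a $C^2$ family of positive, radially decreasing solutions in $H^1$. The mass $m(\mu)=\frac12\|\phi_\mu\|_2^2$ satisfies $m'(\mu_0)>0$. On real functions, the operator $L_\mu=-\frac12\Delta+\mu-g'(\phi_\mu)$ has exactly one negative eigenvalue, and its kernel is spanned by the $\partial_j\phi_\mu$.

(A3) $V$ is real and smooth, $\inf V>-\mu_0$, and $|\nabla^kV(x)|\lesssim\la x\ra^{-\rho-k}$ for $0\le k\le3$ and some $\rho>0$.
\smallskip

Condition (A2) is the standard criterion for orbital stability. Conditions (A1) and (A2) hold, with $\nu=1$, for the nonlinearity of \cite{DSY} (see \cite{RSS2}). They also hold for the cubic-quintic nonlinearity in a range of frequencies (see \cite{AC}). We call a solution of Newton's equation $q''=-\nabla V(q)$ \emph{escaping} if $q'(\tau)\to p_+\ne0$ as $\tau\to+\infty$.

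\begin{thm}\label{thm1}
Assume {\rm(A1)--(A3)} and let $q$ be an escaping trajectory. There are $c,C>0$ with the following property. Let $0<\epsilon\le c$, $\epsilon\le\kappa\le1$, $\sigma_0=(q(0)/\epsilon,\kappa q'(0),\gamma_0,\mu_0)$ and
\[
\delta:=\|u_0-w_{\sigma_0}\|_{H^1}\le c\kappa .
\]
Then the solution of \eqref{nls} exists for all $t\ge0$, and $u(t)=w_{\sigma(t)}+R(t)$ for a $C^1$ path $\sigma(t)$, where for all $t\ge0$
\begin{gather}
\|R(t)\|_{H^1}+|\mu(t)-\mu_0|\le C(\delta+\kappa^2\epsilon^2),\label{main1}\\
\frac{|\epsilon a(t)-q(\kappa\epsilon t)|}{\la\kappa\epsilon t\ra}+\Big|\frac{v(t)}\kappa-q'(\kappa\epsilon t)\Big|\le C\Big(\frac\delta\kappa+\epsilon^2\Big).\label{main2}
\end{gather}
\end{thm}

The order $\kappa^2\epsilon^2$ in \eqref{main1} is optimal (Proposition \ref{sharp}). The scale $\delta\lesssim\kappa$ is the natural one, because a Galilean boost of that size selects another trajectory.

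For scattering we use the hypotheses of \cite{DSY}. Let $\mathscr H$ be the matrix operator obtained by writing $i\partial_tr=L_{\mu_0}r$ as a system for $(r,\bar r)$, and put $U(t)=e^{it\Delta/2}$.

\medskip
\textbf{Spectral assumptions.} (i) The discrete spectrum of $\mathscr H$ is $\{0\}$, with algebraic multiplicity $8$.

(ii) $\mathscr H$ has no eigenvalue in $(-\infty,-\mu_0]\cup[\mu_0,\infty)$ and no resonance at $\pm\mu_0$.

\begin{thm}\label{thm2}
In Theorem \ref{thm1}, suppose also that $\rho>1$ and that the spectral assumptions hold. Then, after decreasing $c$, the following statements hold.

{\rm(a)} The functions $\dot v$, $\dot\mu$, $\dot a-v$ and $\dot\gamma-\mu-\frac12|v|^2$ are integrable on $(0,\infty)$. In particular $\mu(t)\to\mu_+$ and $v(t)\to v_+=\kappa p_++O(\delta+\kappa\epsilon^2)$. There is $u_+\in H^1$ such that
\begin{equation}\label{main3}
\|u(t)-w_{\sigma(t)}-U(t)u_+\|_{H^1(|x|\ge\ell t)}\to0\quad\text{as $t\to+\infty$, for every }\ell>0 .
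\end{equation}

{\rm(b)} Let $V\ge0$ and $\rho>2$. If $\kappa=\epsilon$, or if $x\cdot\nabla V\le0$, then
\begin{equation}\label{main4}
\|u(t)-w_{\sigma(t)}-U(t)u_+\|_{H^1(\R^3)}\to0 .
\end{equation}

{\rm(c)} Let $V\ge0$, $\rho>2$, $\kappa=\epsilon$, $\nu=1$ and $u_0\in L^1$. Then $\sigma(t)$ can be replaced in \eqref{main4} by the path $(a_++v_+t,\ v_+,\ \gamma_++(\mu_++\frac12|v_+|^2)t,\ \mu_+)$ of an exact travelling wave.
\end{thm}

The setting of \cite{DSY} falls under (c). There the bound on the remainder improves to $O(\epsilon^4)$. Moreover the limit is an exact travelling wave, while the center and phase of the limit in \cite{DSY} still contain integrals of $v(s)$ and $\mu(s)$. Part (a) allows $W$ to have bound states, resonances and trapped rays. In that generality one cannot expect \eqref{main4}, since a small bound state may stay behind; compare \cite{CM2}.

Escape is not listed among the hypotheses of \cite[Theorem 1.1]{DSY}, but it is assumed in Section 2.3 of that paper. It is needed: \eqref{main4} fails for an open set of initial positions and velocities if $V\ge0$ has a well (Proposition \ref{sharp}). For the model case of a radial bump we can remove the hypothesis by allowing a second final state.

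\begin{thm}\label{thm3}
Assume {\rm(A1)}, {\rm(A2)} and the spectral assumptions, and let $\kappa=\epsilon$. Let $V$ be smooth, radial and supported in $\{|x|\le1\}$, with $\nabla^2V(0)<0$ and $x\cdot\nabla V<0$ for $0<|x|<1$. There is $c>0$ with the following property. Let $0<\epsilon\le c$, let $\sigma_0=(a_0,v_0,\gamma_0,\mu_0)$ with $a_0\in\R^3$ arbitrary and $|v_0|\le1$, and let $\|u_0-w_{\sigma_0}\|_{H^1}\le c$. Then $u$ exists for all $t\ge0$, and for some $u_+\in H^1$ one of the following holds.

{\rm(i)} \eqref{main4} holds along a path with $|a(t)|\to\infty$ and $(v(t),\mu(t))\to(v_+,\mu_+)$.

{\rm(ii)} $\|u(t)-e^{i\gamma(t)}\Phi_+-U(t)u_+\|_{H^1}\to0$, where $\Phi_+$ is the profile of a radial standing wave of \eqref{nls}.

Both cases occur.
\end{thm}

\begin{rem}
Three questions are not settled here. We do not prove \eqref{main4} for a nonrepulsive $V\ge0$ when $\kappa\gg\epsilon$. We do not find the final state of a soliton caught in a well; see \cite{GS,CM3} for that problem. If $\mathscr H$ has internal modes, Theorem \ref{thm1} applies, but beyond it we prove only local convergence to the soliton family (Proposition \ref{soft}).
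\end{rem}

The proofs of Theorems \ref{thm1} and \ref{thm2} rest on two steps.

(i) During the interaction we use the Lyapunov method of Fr\"ohlich, Gustafson, Jonsson and Sigal \cite{FGJS}. Afterwards we replace the momentum by a localized, almost monotone quantity, as in Martel, Merle and Tsai \cite{MMT}. We build it from a convex function of the type introduced by Graf \cite{Gr}. Its nonlinear error is summed by Strichartz estimates on intervals of growing length.

(ii) The charge transfer estimates of \cite{DSY} depend on the scale invariance of $\epsilon^2V(\epsilon x)$, which is lost for $\kappa\gg\epsilon$. We regard everything in a thin cone $|x|\lesssim\ell t$ as an unknown source. Endpoint Strichartz estimates hold outside the cone whatever that source is (Proposition \ref{ext}), and only a small fraction of the wave it emits meets the soliton (Proposition \ref{beam}). The proofs combine the incoming/outgoing splitting of Enss \cite{En} with forward and backward Duhamel formulas, as in Tao \cite{Tao}. Nested exterior cutoffs are used on dyadic time intervals in \cite{YZL}. At the soliton we adapt the perturbation argument of Beceanu \cite{Bec}.

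We close with some history. Newton's law for semiclassical solitons was derived on finite time intervals by Bronski and Jerrard \cite{BJ}, in \cite{FGJS}, by Keraani \cite{Ke}, and recently for the cubic-quintic equation by Ardila and Carles \cite{AC}. Holmer and Zworski \cite{HZ} obtained the remainder $\epsilon^2$ on such intervals for the one-dimensional cubic equation. Bambusi and Maspero \cite{BM} controlled the mechanical energy in a small potential for very long times. For infinite time, Cuccagna and Maeda \cite{CM1,CM2} proved asymptotic stability when the interaction is weak, so that the velocity hardly changes; they allow internal modes. Naumkin and Rapha\"el \cite{NR} and Baker, Li and Murphy \cite{BLM} constructed particular escaping solutions. We know of no earlier all-time result in the semiclassical regime with a deflection of order one.

\section{Analysis of the interaction}

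\subsection{Notation and spectral facts}

We write $\la f_1,f_2\ra=\Re\int f_1\bar f_2$, $H=-\frac12\Delta+W$ and $h=\kappa\epsilon$. In $L^pL^q$ the first exponent refers to time. Constants $c,C$ and implicit constants do not depend on $\epsilon$, $\kappa$, $u_0$ or time. Put
\[
G(z)=\frac12\int_0^{|z|^2}F,\qquad S_\mu(f)=\int\Big(\frac14|\nabla f|^2+\frac\mu2|f|^2-G(f)\Big),\qquad \cW_\mu(a)=\frac1{2m(\mu)}\int W(a+y)\phi_\mu^2(y)\,dy .
\]
The mass $M=\frac12\|u\|_2^2$ and the energy $E(u)=S_0(u)+\frac12\int W|u|^2$ are conserved. Data near a soliton of bounded velocity give a solution on a time interval of fixed length, with uniformly bounded norm in $C H^1\cap L^2W^{1,6}$. This is the usual contraction argument \cite{Caz}, applied to the difference from the soliton.

The ground state behaves like a multiple of $|y|^{-1}e^{-\sqrt{2\mu}|y|}$ at infinity, and
\begin{equation}\label{decay}
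|\nabla\phi_\mu|\lesssim\phi_\mu,\qquad \phi_\mu(y')\lesssim e^{-c(|y'|-|y|)}\phi_\mu(y)\quad\text{for }|y'|\ge|y| .
\end{equation}
Fix $c_0>0$ such that $\phi_\mu$ and its derivatives in $(y,\mu)$ of order at most two are $O(e^{-20c_0|y|})$. Let $\zeta_1,\dots,\zeta_8$ denote $\phi_\mu$, $y_j\phi_\mu$, $i\partial_j\phi_\mu$, $i\partial_\mu\phi_\mu$. Each $L_\mu(i\zeta_j)$ is a real linear combination of the $\zeta_k$. By (A2) and Weinstein's lemma \cite{We,FGJS},
\begin{equation}\label{coer}
\la L_\mu f,f\ra\ge c\|f\|_{H^1}^2-C\sum_j\la f,\zeta_j\ra^2 .
\end{equation}
Consequently, for each $\theta\in(0,1)$ there are $A,c_\theta>0$ such that
\begin{equation}\label{coer2}
\la L_\mu f,f\ra\ge(1-\theta)\mu\|f\|_{L^2(|y|\ge A)}^2+c_\theta\|f\|_{H^1}^2-C\sum_j\la f,\zeta_j\ra^2 .
\end{equation}
Indeed, take a partition $\chi_1^2+\chi_2^2=1$ with transition in $A/2\le|y|\le A$, and apply \eqref{coer} to the inner piece. This bounds $\la L_\mu f,f\ra$ below by $\mu\|f\|^2_{L^2(|y|\ge A)}-C\sum\la f,\zeta_j\ra^2-o(1)\|f\|_2^2$ as $A\to\infty$. Now take a convex combination with \eqref{coer}.

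We quote two dispersive estimates. Let $P_c$ be the projection onto $\{\zeta_j\}^\perp$ along the real span of the $i\zeta_j$, at $\mu=\mu_0$. Under (A2) and the spectral assumptions, the flow of $i\partial_tf=L_{\mu_0}f$ satisfies
\begin{equation}\label{rss}
\|e^{-itL_{\mu_0}}P_cf\|_{L^2+L^\infty}\lesssim\la t\ra^{-3/2}\|f\|_{L^1\cap L^2};
\end{equation}
see \cite[Section 7]{RSS1} and \cite[Section 12]{RSS2}. If $V\ge0$ and $\rho>2$, then $H$ has no eigenvalue and no zero resonance, and by \cite{Go}
\begin{equation}\label{disp}
\|e^{-itH}\|_{L^1\to L^\infty}\le C_W|t|^{-3/2}.
\end{equation}
The endpoint Strichartz estimates for $H$ follow by \cite{KT}. When $\kappa=\epsilon$, scaling shows that their constants and $C_W$ do not depend on $\epsilon$.

\subsection{Modulation equations}

Let $\cT_\sigma f(x)=e^{i\gamma+iv\cdot(x-a)}f(x-a)$. While $u$ stays near the solitons, the implicit function theorem (see \cite{FGJS}) gives a locally unique $C^1$ path $\sigma(t)$ with
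\begin{equation}\label{orth}
u=\cT_\sigma(\phi_\mu+r)=w+R,\qquad \la r,\zeta_j\ra=0\quad(1\le j\le8).
\end{equation}
The norm $\|r\|_{H^1}$ is comparable to the distance from $u$ to the solitons, and $M=m(\mu)+\frac12\|r\|_2^2$. Set
\[
\alpha_a=\dot a-v,\qquad\alpha_v=\dot v+\nabla W(a),\qquad\alpha_\gamma=\dot\gamma-v\cdot\dot a+\tfrac12|v|^2-\mu+W(a),\qquad\alpha=(\alpha_a,\alpha_v,\alpha_\gamma,\dot\mu),
\]
and $\mathcal A_\alpha=i\alpha_a\cdot\nabla+\alpha_\gamma+\alpha_v\cdot y$. For a function $f$ write $f_a(y)=f(a+y)-f(a)-\nabla f(a)\cdot y$. Then \eqref{nls} becomes
\begin{equation}\label{req}
i\partial_tr=L_\mu r-N+(W_a+\mathcal A_\alpha)(\phi_\mu+r)-i\dot\mu\,\partial_\mu\phi_\mu,
\end{equation}
where $N=g(\phi_\mu+r)-g(\phi_\mu)-g'(\phi_\mu)r=O(|r|^2+|r|^5)$. By (A3),
\[
|W_a(y)|+|\nabla W_a(y)|\lesssim\omega\la y\ra^{4+\rho},\qquad\omega:=h^2\la\epsilon a\ra^{-2-\rho}.
\]
Put $\|R\|_\loc=\|e^{-c_0|x-a|}R\|_6$. Pair \eqref{req} with $i\zeta_j$ and use \eqref{orth}. The term $L_\mu r$ drops out, and the matrix acting on $\alpha$ is diagonal with entries $\pm m$, $-m'$, up to $O(\|R\|_\loc)$. The real function $W_a\phi_\mu$ does not enter the equations for $\alpha_a$ and $\dot\mu$. Hence
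\begin{equation}\label{mod}
|\alpha|\lesssim\omega+\|R\|_\loc^2,\qquad|\alpha_a|+|\dot\mu|\lesssim\omega\|R\|_\loc+\|R\|_\loc^2 .
\end{equation}
In the original frame,
\begin{equation}\label{Req}
i\partial_tR=HR-\big(g(w+R)-g(w)\big)+\cE,\qquad\cE=\cT_\sigma\big((W_a+\mathcal A_\alpha)\phi_\mu-i\dot\mu\,\partial_\mu\phi_\mu\big),
\end{equation}
and $|\cE|+|\nabla\cE|\lesssim(\omega+\|R\|_\loc^2)e^{-10c_0|x-a|}$. We also use the form
\begin{equation}\label{Req2}
i\partial_tR=HR-F(|R|^2)R+\mathcal S,\qquad|\mathcal S|\lesssim|\cE|+|w|(|R|+|R|^4).
\end{equation}

\subsection{Three linear estimates}

These estimates are proved in Section \ref{sec-lin}. All norms are taken over a finite interval $[t_1,T]$, and the constants do not depend on it. Given a path $a(t)$, put
\begin{gather*}
\|z\|_Y=\|e^{-c_0|x-a(t)|}z\|_{L^2L^2},\qquad\cN=L^2L^{6/5}+L^1L^2,\\
\|k\|_*=\sup_n\|k\|_{L^2([n,n+1];L^{6/5})},\qquad\Omega_\ell=\{(t,x):\max_j|x_j|\ge\ell t\}.
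\end{gather*}
The first estimate is local decay along the soliton. It requires no separation from the potential.

\begin{pro}\label{locdec}
Assume {\rm(A1)}, {\rm(A2)} and the spectral assumptions. Let $\tilde H$ be either $-\frac12\Delta$, or $H$ with $V\ge0$, $\rho>2$ and $\kappa=\epsilon$ small. Let $t_1\ge0$, and suppose that
\begin{equation}\label{path}
|\dot a-v|+|\dot v|+|\dot\gamma-v\cdot\dot a+\tfrac12|v|^2-\mu_0|+|\mu-\mu_0|\le\eta
\end{equation}
with $\eta$ small enough. If $z,z_0\in L^2L^2$ and $z(t)=z_0(t)+i\int_{t_1}^te^{-i(t-s)\tilde H}g'(w_{\sigma(s)})z(s)\,ds$, then for $\beta\in\{0,\frac12\}$
\[
\|\la t\ra^\beta z\|_Y\lesssim\|\la t\ra^\beta z_0\|_Y+\sum_j\big\|\la t\ra^\beta\la z,\cT_\sigma\zeta_j\ra\big\|_{L^2_t}.
\]
\end{pro}

\begin{pro}\label{ext}
There are absolute constants $\eta_0,C$ with the following property. Let $t_1\ge1$, and let $z\in CL^2\cap L^2L^6$ solve $(i\partial_t+\frac12\Delta)z=Qz+k+f$, where $Q(t,x)$ is real-linear on $\mathbb C$ and $\|Q\|_{L^\infty L^{3/2}}\le\eta_0$. Then for $0<\ell\le1$
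\[
\|\one_{\Omega_{2\ell}}z\|_{L^2L^6}\le C\big(\|z\|_{L^\infty L^2}+\|f\|_\cN+\|\one_{\Omega_\ell}k\|_\cN+\ell^{-11}\|Qz+k\|_*\big).
\]
\end{pro}

\begin{pro}\label{beam}
Let $t_1\ge1$, $0<b\le C_0$, $|\dot a|\le C_0$ and $|a(t)-bte_1|\le\eta bt$, where $\eta$ is small in terms of $C_0$. If $k$ vanishes on $\Omega_{\eta b}$ and $Z(t)=-i\int_{t_1}^tU(t-s)k(s)\,ds$, then
\[
\|Z\|_Y\le C\eta^{1/8}\|Z(T)\|_2+C_{\eta,b}\|k\|_*,
\]
where $C$ depends only on $C_0$ and $c_0$.
\end{pro}

\section{The proof of Theorem \ref{thm1}}

In this section we may assume $\rho\le1$. Put $\tau=ht$ and $b=\kappa|p_+|$. Define $\mu_*$ by $m(\mu_*)=M$, so that $|\mu_*-\mu_0|\lesssim\delta$ and $|\mu-\mu_*|\lesssim\|r\|_2^2$. With $\cW=\cW_{\mu_*}$, define $\xi(t)$ and $D(t)$ by
\[
\dot\xi=-\nabla\cW(a(t)),\quad\xi(0)=v(0),\qquad D=\|r\|_{H^1}+|v-\xi|+h^2 .
\]

\textbf{Bootstrap assumptions.} On $[0,T]$, for a small $\eta>0$,
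\begin{equation}\label{boot}
D\le\eta,\qquad|\epsilon a-q(\tau)|\le\eta\la\tau\ra,\qquad|\xi-\kappa q'(\tau)|\le\eta\kappa .
\end{equation}
The constants below do not depend on $\eta$. Since $q$ escapes, $\la\epsilon a\ra\gtrsim\la\tau\ra$. Fix $\theta\in(0,\frac14)$ with $\inf V\ge-(1-4\theta)\mu_0$. Then fix $\tau_0\ge1$ so large that, for small $\eta$,
\begin{equation}\label{late}
|a/t-\kappa p_+|+|\xi-\kappa p_+|\le b/100,\qquad|W(a)|\le\theta\mu_0\qquad\text{for }t\ge t_0:=\tau_0/h .
\end{equation}
For $t\ge t_0$, a term containing a factor $w$ or $\cE$ restricted to $|x-a|\ge bt/5$ is $O(e^{-cbt})$. Since $bt=|p_+|\tau/\epsilon$ and $h\ge\epsilon^2$, this is $O(h^5\tau^{-3})$. We call such terms \emph{tails}.

\subsection{The Lyapunov functional}

Let $\psi_1(t,x;\xi)=\xi\cdot x-\frac12t|\xi|^2$. On $[0,t_0]$ we take $\psi=\psi_1$. On $[t_0,T]$ we take $\psi=t\Psi(x/t;\xi)$, where
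\[
\Psi=\varrho*_z\Psi_0,\qquad\Psi_0(z;\xi)=\max\big\{0,\ \xi\cdot z-\tfrac12|\xi|^2,\ 3b|z|-\tfrac92b^2\big\}.
\]
Here $\varrho\ge0$ is a radial mollifier of radius $\theta_1b$, with $\theta_1\le\frac1{20}$ fixed so that $3\theta_1|p_+|^2\le\theta\mu_0$. The function $\Psi$ is convex in $z$. The derivative $\partial_t\psi$ is always taken at fixed $\xi$, and we put $K=\partial_t\psi+\frac12|\nabla\psi|^2$. For $\psi=\psi_1$ we have $K=0$.

\begin{lem}\label{graf}
Let $t\ge t_0$. Then $\psi=0$ for $|x|\le bt/3$, and $\psi=\psi_1$ for $|x-\kappa p_+t|\le bt/3$. Moreover,
\[
|\nabla^k\psi|\lesssim b(bt)^{1-k}\ \ (1\le k\le4),\qquad|\partial_t\psi|+|\partial_\xi\nabla\psi|+|\partial_\xi\partial_t\psi|\lesssim1,\qquad K\le\theta\mu_0 .
\]
\end{lem}

\begin{proof}
We have $\Psi_0=\frac12|z|^2-\frac12\operatorname{dist}(z,\Sigma)^2$ with $\Sigma=\{0,\xi\}\cup\{|z|=3b\}$. By \eqref{late}, the nearest point of $\Sigma$ is $0$ if $|z|\le2b/5$, and it is $\xi$ if $|z-\kappa p_+|\le2b/5$. This proves the first assertion.

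Next, $|\nabla\Psi_0|\le3b$, and $\partial_\xi\Psi_0$ is $O(b)$ and supported in $|z|\le3b$. This gives the bounds on $\nabla^k\psi$ and on the $\xi$-derivatives. Finally, $\Psi_0-z\cdot\nabla\Psi_0=-\frac12|\nabla\Psi_0|^2$ almost everywhere. So $\partial_t\psi=\Psi-z\cdot\nabla\Psi$ differs from $-\frac12\varrho*|\nabla\Psi_0|^2$ by at most $3\theta_1b^2$. Jensen's inequality gives $K\le3\theta_1b^2$.
\end{proof}

On each of the two time intervals define
\[
\mathcal J=\frac12\int\big(\nabla\psi\cdot\Im(\bar u\nabla u)+\partial_t\psi|u|^2\big),\qquad\cL=E(u)+\mu_*M-S_{\mu_*}(\phi_{\mu_*})-\mathcal J-M\cW(a).
\]
Let $r_1(y)=e^{i(\psi_1-\psi)(t,a+y)}r(y)$ and $\mathcal P(u)=F(|u|^2)|u|^2-2G(u)$. Then $\|r_1\|_{H^1}\sim\|r\|_{H^1}$, each $\la r_1,\zeta_j\ra$ is zero or a tail, and $|\mathcal P(u)|\lesssim|u|^{10/3}+|u|^6$.

\begin{lem}
We have
\begin{gather}
\cL=\frac M2|v-\xi|^2+\frac12\la L_\mu r_1,r_1\ra+\frac12\int(W-W(a)-K)|R|^2+O(D^3+h^2D),\label{Lexp}\\
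\dot\cL\le Ch\la\tau\ra^{-1-\rho}D^2+\frac12\int\Delta\psi\,\mathcal P(u).\label{Ldot}
\end{gather}
\end{lem}

\begin{proof}
For a real function $f$, the orthogonality of $r$ to $y\phi_\mu$ and the identity $m(\mu_*)=M$ give
\begin{equation}\label{avg}
\frac12\int f|u|^2-\frac12\int f(a+y)\phi_{\mu_*}^2=\frac12\int(f-f(a))|R|^2+\la f_a\phi_\mu,r\ra+\frac12\int f_a(\phi_\mu^2-\phi_{\mu_*}^2).
\end{equation}
The last two terms are $O(\omega D)$ for $f=W$, and $O(h\omega D)$ for $f=\xi\cdot\nabla W$.

Completing the square yields
\[
E(u)+\mu_*M-\mathcal J=S_{\mu_*}(e^{-i\psi}u)+\frac12\int(W-K)|u|^2 .
\]
Up to a translation, a constant phase and a tail, $e^{-i\psi}u$ equals $e^{i(v-\xi)\cdot y}(\phi_\mu+r_1)$. The momentum of $\phi_\mu+r_1$ is $O(D^2)$ by \eqref{orth}. Since $S_\mu'(\phi_\mu)=0$,
\[
S_{\mu_*}(e^{-i\psi}u)=S_\mu(\phi_\mu)+(\mu_*-\mu)M+\frac M2|v-\xi|^2+\frac12\la L_\mu r_1,r_1\ra+O(D^3+h^4).
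\]
As $\frac d{d\mu}S_\mu(\phi_\mu)=m(\mu)$, the first two terms add up to $S_{\mu_*}(\phi_{\mu_*})+O(D^4)$. The function $K$ vanishes near the soliton, so \eqref{Lexp} follows from \eqref{avg} with $f=W$.

The local conservation laws for mass and momentum give the virial identity
\begin{equation}\label{vir}
2\big(\dot{\mathcal J}-\dot\xi\cdot\partial_\xi\mathcal J\big)=\mathcal Q-\int\Big(\frac14\Delta^2\psi|u|^2+\Delta\psi\,\mathcal P(u)+\nabla\psi\cdot\nabla W|u|^2\Big),
\end{equation}
where, summing over repeated indices,
\[
\mathcal Q=\int\Big(\partial_j\partial_k\psi\,\Re(\partial_ju\,\partial_k\bar u)+2\nabla\partial_t\psi\cdot\Im(\bar u\nabla u)+\partial_t^2\psi|u|^2\Big).
\]
All coefficients are bounded, so the identity holds for $H^1$ solutions. For $\psi=\psi_1$ we have $\mathcal Q=0$. For $\psi=t\Psi(x/t)$, convexity gives
\[
\mathcal Q=\frac1t\int\partial_j\partial_k\Psi\Big(\frac xt\Big)\Re\Big[\Big(i\partial_ju+\frac{x_j}tu\Big)\overline{\Big(i\partial_ku+\frac{x_k}tu\Big)}\Big]\ge0 .
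\]
Also $\Delta^2\psi$ vanishes near the soliton and is $O(b^{-2}t^{-3})=O(h\tau^{-3})$. Therefore
\[
\dot\cL\le Ch\la\tau\ra^{-3}D^2+\frac12\int\Delta\psi\,\mathcal P(u)+\frac12\int\nabla\psi\cdot\nabla W|u|^2+(\partial_\xi\mathcal J-M\dot a)\cdot\nabla\cW(a).
\]
By Lemma \ref{graf}, \eqref{orth} and \eqref{mod}, $\partial_\xi\mathcal J=M(v-\xi)+O(D^2)$ and $\dot a=v+O(D^2)$. By (A3) and Lemma \ref{graf},
\[
|\nabla\cW(a)|+\|\nabla\psi\cdot\nabla W\|_\infty\lesssim h\la\tau\ra^{-1-\rho}.
\]
Since $\nabla\psi=\xi$ near the soliton, \eqref{avg} with $f=\xi\cdot\nabla W$ gives, up to a tail,
\[
\frac12\int\nabla\psi\cdot\nabla W|u|^2-M\xi\cdot\nabla\cW(a)=\frac12\int\big(\nabla\psi\cdot\nabla W-\xi\cdot\nabla W(a)\big)|R|^2+O(h\omega D).
\]
The right side is $O(h\la\tau\ra^{-1-\rho}D^2)$. This proves \eqref{Ldot}.
\end{proof}

\subsection{The interaction, $t\le t_0$}

Let $\mathcal C=\frac12\int(W-W(a))|R|^2$. By \eqref{Req2},
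\[
\dot{\mathcal C}=\frac12\int\nabla W\cdot\Im(\bar R\nabla R)-\frac12\dot a\cdot\nabla W(a)\|R\|_2^2+\la(W-W(a))R,-i\mathcal S\ra=O(hD^2),
\]
because $|\nabla W|\lesssim h$ and $\mathcal S$ is exponentially localized at $a$. By \eqref{Lexp} and \eqref{coer}, $\cL-\mathcal C+Ch^4\sim D^2$ for a large $C$. By \eqref{Ldot}, the derivative of this quantity is at most a constant times $hD^2$. Since $ht_0=\tau_0$ is fixed, Gronwall's inequality gives $D\lesssim\delta+h^2$ for $t\le\min(t_0,T)$.

\subsection{After the interaction, $t\ge t_0$}

By \eqref{late} and Lemma \ref{graf}, $W-W(a)-K\ge-(1-2\theta)\mu_0$ everywhere. On $|x-a|\le A$ this function is $O(A\epsilon)$. Hence \eqref{Lexp} and \eqref{coer2} give $\cL+Ch^4\sim D^2$.

It remains to integrate the last term of \eqref{Ldot}. Let $\bar D=\sup_{[0,T]}D$. Let $\chi$ be a smooth function of $x/(bt)$ that equals $1$ outside the two balls of Lemma \ref{graf} and vanishes on the concentric balls of radius $bt/4$. By \eqref{Req2},
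\[
(i\partial_t+\tfrac12\Delta)(\chi R)=-F(|R|^2)\chi R+\big[\chi WR+(i\partial_t\chi+\tfrac12\Delta\chi)R+\nabla\chi\cdot\nabla R\big]+\chi\mathcal S .
\]
The bracket is $O(\tau^{-\rho}\bar D)$ in $L^2$, the last term is a tail in $L^{6/5}$, and $\|F(|R|^2)\|_{3/2}\lesssim\eta^{4/3}$. Apply the free endpoint Strichartz estimate on $[t,t+\tau^\rho]\cap[t_0,T]$ and absorb the first term. This gives $\|\chi R\|_{L^2L^6}\lesssim\bar D$ on that interval. Covering $[t,2t]$ by $O(t\tau^{-\rho})$ such intervals, we find
\[
\int_t^{\min(2t,T)}\|\chi R(s)\|_6^2\,\frac{ds}s\lesssim\tau^{-\rho}\bar D^2 .
\]
This is summable over $t=2^nt_0$. Now $|\Delta\psi|\lesssim\chi^2/t$, so H\"older's inequality gives
\[
\int_{t_0}^T\!\!\int|\Delta\psi\,\mathcal P(u)|\,dx\,dt\lesssim\eta^{4/3}\int_{t_0}^T\|\chi R\|_6^2\,\frac{dt}t+h^4\lesssim\eta^{4/3}\bar D^2+h^4 .
\]
Since $\int h\la\tau\ra^{-1-\rho}dt\lesssim1$, \eqref{Ldot} and Gronwall's inequality yield $\bar D^2\lesssim(\delta+h^2)^2+\eta^{4/3}\bar D^2$. For small $\eta$ we conclude that $\bar D\lesssim\delta+h^2$.

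\subsection{Completion of the proof}

We have
\[
\frac d{d\tau}(\epsilon a)=\frac\xi\kappa+O\Big(\frac{\bar D}\kappa\Big),\qquad\frac d{d\tau}\frac\xi\kappa=-\nabla V(\epsilon a)+O(\epsilon^2\la\tau\ra^{-3-\rho}).
\]
Let $\delta'=\delta/\kappa+\epsilon^2$, and let $e(\tau)$ be $\delta'$ plus the supremum of $|\xi/\kappa-q'|$ on $[0,\tau]$. The first equation gives $|\epsilon a-q|\lesssim\la\tau\ra e(\tau)$. On the segment from $q$ to $\epsilon a$ we have $|\nabla^2V|\lesssim\la\tau\ra^{-2-\rho}$. So the second equation gives
\[
e(\tau)\lesssim\delta'+\int_0^\tau\la s\ra^{-1-\rho}e(s)\,ds,
\]
and $e\lesssim\delta'$. If $c$ is small in terms of $\eta$, these bounds improve \eqref{boot}. By continuity and the local theory, the solution is global and satisfies \eqref{main1} and \eqref{main2}.\qed

\subsection{Optimality, and the need for escape}

\begin{pro}\label{sharp}
Assume {\rm(A1)--(A3)}. Let $q$ solve Newton's equation, let $u_0=w_{\sigma_0}$ with $\sigma_0$ as in Theorem \ref{thm1}, and let $\epsilon$ be small.

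{\rm(a)} If $q$ escapes and $\nabla^2V(q(\tau_1))\ne0$ for some $\tau_1\ge0$, then $\sup_t\|R(t)\|_{H^1}\gtrsim\kappa^2\epsilon^2$.

{\rm(b)} Let $\kappa=\epsilon$ and $V\ge0$. Suppose that $q(0)$ lies in a bounded component of $\{V<E_1\}$ for some $E_1>E_0:=V(q(0))+\frac12|q'(0)|^2$. Then $u$ is global, $a(t)$ is bounded, and \eqref{main4} fails for every choice of path and of $u_+$.
\end{pro}

\begin{proof}
Let $\vartheta\in C_c^\infty$ be real, and pair \eqref{req} with $\phi_\mu^{-1}\partial_j\partial_k\vartheta$. The terms $\mathcal A_\alpha\phi_\mu$ and $i\dot\mu\partial_\mu\phi_\mu$ drop out. Thus, for every interval $J$ of length at most $1$,
\begin{equation}\label{tidal}
\Big|\int_J\!\int\partial_j\partial_kW(a(t)+y)\vartheta(y)\,dy\,dt\Big|\le C_\vartheta\sup_J\|r\|_6 .
\end{equation}
Part (a) follows from \eqref{main2} on taking $\int\vartheta=1$ and $J=[\tau_1/h,\tau_1/h+1]$.

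For (b), use \eqref{Lexp} with $\xi=0$ and $\psi=0$; its proof then requires only that $D$ be small. The quantity $\cL+M\cW(a)$ is conserved and equals $M\epsilon^2(E_0+O(\epsilon))$. By \eqref{coer} and continuity, $D\lesssim\epsilon$ and $V(\epsilon a)\le E_0+O(\epsilon)$ for all time. So $u$ is global and $a(t)$ is bounded.

Take $t_n\to\infty$ with $a(t_n)\to a_\infty$. Since $W$ is not affine, we can choose $j,k,\vartheta$ with $\int\partial_j\partial_kW(a_\infty+y)\vartheta\ne0$. Then \eqref{tidal}, on intervals of small fixed length starting at $t_n$, shows that $\|r(t)\|_6\not\to0$. If \eqref{main4} held along a path $\sigma'$, then $\|u-w_{\sigma'}\|_6\to0$. Hence $\sigma'$ would be close to $\sigma$ for large $t$, with phases taken modulo $2\pi$. Then \eqref{orth} would give $|\sigma-\sigma'|\lesssim\|u-w_{\sigma'}\|_6$, and so $\|r\|_6\to0$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm2}}

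Rotate the coordinates so that $\kappa p_+=be_1$, and let $B=\sup_t\|R\|_{H^1}$. In this section $C_*$ denotes finite constants that may depend on everything except the final time $T$.

\subsection{Endpoint Strichartz estimates away from the potential}

By \eqref{Req}, both $z=R$ and $z=\partial_jR$ solve an equation
\begin{equation}\label{zeq}
(i\partial_t+\tfrac12\Delta)z=-g'(w)z+Qz+k+f .
\end{equation}
For $z=R$ we take $Q=\int_0^1(g'(w)-g'(w+sR))\,ds$, $k=WR$ and $f=\cE$. For $z=\partial_jR$ we take $Q=g'(w)-g'(w+R)$, $k=\partial_j(WR)$ and $f=\partial_j\cE+Q\partial_jw$. In both cases
\begin{equation}\label{Q}
|Q|\lesssim(|w|^\nu+|R|^\nu+|R|^3)|R|,\qquad\|Q\|_{L^\infty L^{3/2}}\lesssim B .
\end{equation}
The local theory bounds $z$ in $L^2L^6$ uniformly on unit intervals. Since $\rho>1$, we have $W\in W^{1,3}$, and for each $\ell>0$
\[
\|Qz\|_*+\|k\|_*+\|\one_{\Omega_\ell}k\|_{L^1L^2}\le C_* .
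\]

Let $\eta>0$ be small. If $c$ is small in terms of $\eta$, then Theorem \ref{thm1} and \eqref{mod} give $t_1\ge1$ such that \eqref{path} and $|a(t)-bte_1|\le\eta bt$ hold for $t\ge t_1$. On $[t_1,T]$ put $\Omega=\Omega_{\eta b}$ and $X=\|\one_\Omega z\|_{L^2L^6}$. As $\|g'(w)z\|_\cN\lesssim\|z\|_Y$, Proposition \ref{ext} gives
\begin{equation}\label{X}
X\le C(\|z\|_Y+\|f\|_\cN)+C_* .
\end{equation}
Let $Z(t)=-i\int_{t_1}^tU(t-s)\one_{\Omega^c}(Qz+k)\,ds$. Duhamel's formula for $z(T)$ and the free Strichartz estimates give
\[
\|Z(T)\|_2\le C(\|z\|_Y+\|f\|_\cN+BX)+C_* .
\]
Apply Proposition \ref{locdec} with $\tilde H=-\frac12\Delta$, $\beta=0$ and
\[
z_0=U(t-t_1)z(t_1)-i\int_{t_1}^tU(t-s)\big(f+\one_\Omega(Qz+k)\big)ds+Z,
\]
and estimate $Z$ by Proposition \ref{beam}. With $d(z)=\sum_j\|\la z,\cT_\sigma\zeta_j\ra\|_{L^2_t}$, we get
\[
\|z\|_Y\le C\eta^{1/8}\|z\|_Y+C(\|f\|_\cN+BX+d(z))+C_* .
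\]
Here and in \eqref{X}, $C$ does not depend on $\eta$, $\epsilon$ or $\kappa$. Fix $\eta$ small and then $c$ small. It follows that
\begin{equation}\label{XY}
X+\|z\|_Y\le C(\|f\|_\cN+d(z))+C_* .
\end{equation}

Take first $z=R$, so that $d(z)=0$. On $\Omega^c$ we have $|x-a|\ge bt/2$, so the $L^2_t$ norm of $\|R\|_\loc$ is at most $X+C_*$. Thus $\|f\|_\cN\le CBX+C_*$, and \eqref{XY} bounds $X$ uniformly in $T$. Hence $\|R\|_\loc\in L^2(0,\infty)$. Since $\omega$, $W(a)$ and $\nabla W(a)$ are integrable in $t$, \eqref{mod} and \eqref{main2} give the assertions of (a) about the parameters.

For $z=\partial_jR$ we now have $\|f\|_{L^2L^{6/5}}+d(z)\le C_*$, so \eqref{XY} applies again. Using Proposition \ref{ext} once more, we obtain in both cases, on $[t_1,\infty)$,
\begin{equation}\label{fin}
f-g'(w)z\in L^2L^{6/5},\qquad\one_{\Omega_\ell}z\in L^2L^6\quad\text{for every }\ell>0 .
\end{equation}

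\subsection{The free wave}

Let $\mathcal F$ be the right side of \eqref{zeq}. By \eqref{fin}, $\|\mathcal F\|_*<\infty$ and $\one_{\Omega_\ell}\mathcal F\in\cN$ for every $\ell>0$. If $\hat\varphi\in C_c^\infty(\R^3\setminus\{0\})$ and $\ell$ is small, then $\one_{\Omega_\ell^c}U(t)\varphi$ decays rapidly in $L^6$. So $\frac d{dt}\la z,U(t)\varphi\ra$ is integrable. It follows that $U(-t)R(t)$ converges weakly in $H^1$ to some $u_+$. Put
\[
u_b=R-U(t)u_+ .
\]
Let $\tilde z$ be $u_b$ or $\partial_ju_b$. It solves $(i\partial_t+\frac12\Delta)\tilde z=\mathcal F$, and $U(-T)\tilde z(T)\rightharpoonup0$. Apply the two-sided Duhamel formula \eqref{two} on $[t_2,T]$, with $d=\ell\le1$ and $\lambda=3\ell$. Estimate the part of $\mathcal F$ outside $\Omega_\ell$ by Lemma \ref{nonst} and \eqref{geom}, and let $T\to\infty$. The term containing $\tilde z(T)$ tends weakly to zero, so
\[
\|\tilde z(t)\|_{L^2(x_1\ge5\ell t)}\le\|\Pi U(t-t_2)\tilde z(t_2)\|_{L^2(x_1\ge5\ell t)}+C\|\one_{\Omega_\ell}\mathcal F\|_{\cN(t_2,\infty)}+C_*t^{-2}.
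\]
The first term tends to zero as $t\to\infty$, because the symbol of $\Pi$ is supported in $\xi_1\le4\ell$. The second is small when $t_2$ is large. The same argument applies in all six directions $\pm x_j$. This proves \eqref{main3}.

\subsection{Completion of the proof}

\emph{Step I. If $\rho>2$ and $x\cdot\nabla V\le0$, then $\|\nabla u_b(t)\|_2\to0$.} We know that $U(t)u_+\to0$ in $L^p$ for $2<p\le6$, and that $U(-t)u_b\rightharpoonup0$. By \eqref{main3}, $w$ and $u_b$ have asymptotically disjoint supports. Therefore
\[
E(u)=E(w)+\tfrac14\|\nabla u_+\|_2^2+E(u_b)+o(1).
\]
Since $v$ and $\mu$ converge, so does $E(u_b)$. By the Gagliardo--Nirenberg inequality,
\[
\int\big(|G(u_b)|+|\mathcal P(u_b)|\big)\lesssim B^{4/3}\|\nabla u_b\|_2^2 .
\]
As $0\le W\in L^{3/2}$, we get $\frac18\|\nabla u_b\|_2^2\le E(u_b)\le C_*\|\nabla u_b\|_2^2$. It is thus enough to show that $\liminf\|\nabla u_b\|_2=0$.

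Use \eqref{vir} on $[T,2T]$ with the time-independent weight $\psi=(\ell T)^2\vartheta(x/(\ell T))$. Here $\ell<b/4$, and $\vartheta\in C_c^\infty(|x|<2)$ equals $\frac12|x|^2$ on the unit ball. Then $|\mathcal J|\lesssim\ell T$. The potential term has a favorable sign for $|x|\le\ell T$ and is $o(1)$ elsewhere. Hence
\[
\frac1T\int_T^{2T}\!\!\int_{|x|\le\ell T}\big(|\nabla u|^2-3\mathcal P(u)\big)\,dx\,dt\lesssim\ell+\sup_{[T,2T]}\|u\|_{H^1(\ell T\le|x|\le2\ell T)}^2+o(1).
\]
As $T\to\infty$, $w$ tends to zero in $H^1(|x|\le2\ell T)$, and $u_b$ tends to zero in $H^1(|x|\ge\ell T)$. Also $\|U(t)u_+\|_{H^1(|x|\le2\ell t)}\to\|\la\xi\ra\hat u_+\|_{L^2(|\xi|\le2\ell)}$, which tends to zero with $\ell$. Letting $T\to\infty$ and then $\ell\to0$ gives $T^{-1}\int_T^{2T}\|\nabla u_b\|_2^2\,dt\to0$, as required.

\emph{Step II. Proof of {\rm(b)}.} Write \eqref{zeq} as
\[
i\partial_tz=Hz+Qz+(f-g'(w)z)+(k-Wz).
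\]
If $\kappa=\epsilon$, the Strichartz constants of $H$ are uniform, so $Qz$ can be absorbed by \eqref{Q}. If $x\cdot\nabla V\le0$, Step I shows that $R\to0$ in $L^p$ for $2<p\le6$. Since $\nu>\frac13$, this gives $\|Q(t)\|_{3/2}\to0$. So $Qz$ can be absorbed for large $t$, whatever the Strichartz constants are.

For $z=R$ we have $k=Wz$, and \eqref{fin} gives $R\in L^2L^6$. For $z=\partial_jR$ we then have $k-Wz=R\,\partial_jW\in L^2L^{6/5}$, and so $\partial_jR\in L^2L^6$. Since $W\in W^{1,3/2}$, it follows that $\mathcal F\in L^2L^{6/5}$ in both cases. Thus $U(-t)R(t)$ converges strongly in $H^1$, which is \eqref{main4}.

\emph{Step III. Proof of {\rm(c)}.} For $0\le\beta\le\frac12$ the kernel
\begin{equation}\label{kern}
\la t-s\ra^{-3/2}\la t\ra^\beta\la s\ra^{-\beta}\one_{0\le s\le t}
\end{equation}
is bounded on $L^2$. Indeed, it is Hilbert--Schmidt on $s\le t/2$, and elsewhere it is dominated by an integrable convolution kernel. For $t\in[n,n+1]$, split the Duhamel integral at $s=n-1$. Use \eqref{disp} on the early part and the Strichartz estimate on the rest. This gives
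\[
\Big\|\la t\ra^{1/2}\int_0^te^{-i(t-s)H}f(s)\,ds\Big\|_{L^2(L^6+L^\infty)}\lesssim\|\la t\ra^{1/2}f\|_{L^2(L^1\cap L^{6/5})}.
\]
Since $R(0)\in L^1\cap L^2$, also $\la t\ra^{1/2}e^{-itH}R(0)\in L^2(L^6+L^\infty)$. When $\nu=1$, \eqref{Q} gives $\|Q\|_{L^1\cap L^{3/2}}\lesssim B$. Hence
\[
\|QR+\cE\|_{L^1\cap L^{6/5}}\lesssim\omega+B\|R\|_{L^6+L^\infty}.
\]
Let $X_1=\|\la t\ra^{1/2}R\|_{L^2([0,T];L^6+L^\infty)}$. Proposition \ref{locdec} with $\tilde H=H$, $t_1=0$ and $\beta=\frac12$ gives $\|\la t\ra^{1/2}R\|_Y\le C_*+CBX_1$. Duhamel's formula then gives $X_1\le C_*+CBX_1$.

Thus $\int t\|R\|_\loc^2\,dt<\infty$, and $t\dot v$ and $t\dot\mu$ are integrable by \eqref{mod}. So $v-v_+$ and $\mu-\mu_+$ are integrable. By (a), $a-v_+t$ and $\gamma-(\mu_++\frac12|v_+|^2)t$ converge.\qed

\subsection{Local convergence without the spectral assumptions}

Call $\phi_{\mu_0}$ \emph{freely asymptotically stable} if, for $W=0$, every solution starting near $\phi_{\mu_0}$ in $H^1$ satisfies \eqref{main4} along some path with $(v,\mu)$ near $(0,\mu_0)$. Results of this kind, with internal modes and a Fermi golden rule, are proved in \cite{Bam,Cu,CM1}. The next argument follows an idea from \cite{Tao}.

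\begin{pro}\label{soft}
In Theorem \ref{thm1}, suppose that $\rho>1$ and that $\phi_{\mu_0}$ is freely asymptotically stable. If $c$ is small, then $r(t)\rightharpoonup0$ in $H^1$. In particular $\|R(t)\|_{L^2(|x-a(t)|\le A)}\to0$ for every $A$.
\end{pro}

\begin{proof}
Since $\rho>1$, the function $Wu-g(u)$ is bounded in $L^p$ for some $p<\frac65$. For a Schwartz function $\varphi$, the norm $\|U(s)\varphi\|_{p'}$ is integrable in $s$. So $U(-t)u(t)$ has a weak limit $u_+$, and Duhamel's formula gives, uniformly in $x_0$,
\[
|\la u(t+s),U(s)\varphi(\cdot-x_0)\ra|\le|\la U(t)u_+,\varphi(\cdot-x_0)\ra|+C\int_s^\infty\|U(s')\varphi\|_{p'}\,ds' .
\]
The first term on the right tends to zero as $t\to\infty$, uniformly in $x_0$.

Let $t_n\to\infty$ with $r(t_n)\rightharpoonup r_\infty$ and $(v,\mu)(t_n)\to(v_\infty,\mu_\infty)$. Along a subsequence, $e^{-i\gamma(t_n)}u(t_n+s,a(t_n)+\cdot)$ converges weakly for each $s\ge0$. The limit $u_\infty(s)$ inherits the local Strichartz bounds. So it is the solution for $W=0$ with datum $e^{iv_\infty\cdot x}(\phi_{\mu_\infty}+r_\infty)$.

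The last display shows that $U(-s)u_\infty(s)\rightharpoonup0$ as $s\to\infty$. By the hypothesis and Galilean invariance, $u_\infty$ therefore satisfies \eqref{main4} with zero free wave. Orbital stability, used backward in time, shows that $u_\infty(0)$ is a soliton. By the uniqueness in \eqref{orth}, $r_\infty=0$.
\end{proof}

\section{The proof of Theorem \ref{thm3}}

\subsection{The pinned soliton and the repulsive force}

Since $m'\ne0$, the map $(\varphi,\lambda)\mapsto L_\mu\varphi-\lambda\phi_\mu$ is an isomorphism from $\{\varphi\in H^2:\varphi\perp\phi_\mu\}\times\R$ onto $L^2$, within real radial functions. The same is true with a small exponential weight. The implicit function theorem gives a real radial $\varphi_\mu\perp\phi_\mu$ and $\lambda_\mu=O(\epsilon^2)$ with
\[
S_\mu'(\phi_\mu+\varphi_\mu)+(W-\lambda_\mu)(\phi_\mu+\varphi_\mu)=0 .
\]
Thus $\phi_\mu+\varphi_\mu$ is the profile of a standing wave of \eqref{nls}. The functions $\varphi_\mu$ and $\partial_\mu\varphi_\mu$ are $O(\epsilon^2)$ in exponentially weighted $H^3$ and $H^2$, respectively.

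Let $\chi=\chi(\epsilon a)$ be a smooth cutoff, equal to $1$ for $|\epsilon a|\le\frac14$ and to $0$ for $|\epsilon a|\ge\frac12$. Define
\begin{gather*}
\Phi=\phi_\mu+\chi\varphi_\mu,\qquad\bar W=\chi\lambda_\mu+(1-\chi)\cW_\mu(a),\qquad\Gamma=S_\mu'(\Phi)+(W(a+\cdot)-\bar W)\Phi,\\
n(a)=\epsilon a/\la\epsilon a\ra,\qquad\mathsf f=-n(a)\cdot\nabla\cW_\mu(a).
\end{gather*}
The next lemma bounds the error $\Gamma$ by the outward force $\mathsf f$, even where both are exponentially small.

\begin{lem}\label{force}
For small $\epsilon$ we have $\mathsf f>0$ when $a\ne0$. The quantity $\mathsf e=(\epsilon\mathsf f)^{1/2}$ satisfies
\[
\|\Gamma\|_{W^{1,6/5}}\lesssim\mathsf e\lesssim\epsilon^2\quad\text{for all }a,\qquad\mathsf e\gtrsim\epsilon^2|\epsilon a|\quad\text{for }|\epsilon a|\le\tfrac12 .
\]
\end{lem}

\begin{proof}
Clearly $|\mathsf f|\lesssim\epsilon^3$. Let $|\epsilon a|\le\frac12$. By radial symmetry, $\nabla\cW_\mu(a)=\epsilon^3(\nabla V(\epsilon a)+O(\epsilon^2|\epsilon a|))$. Hence $\mathsf f\gtrsim\epsilon^3|\epsilon a|^2$. We always have $\Gamma=O(\epsilon^2)$, and where $\chi=1$ we have $\Gamma=(W(a+\cdot)-W)\Phi=O(\epsilon^3|a|)$. This settles the case $|\epsilon a|\le\frac12$.

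Let $|\epsilon a|\ge\frac12$, and let $\vartheta$ be the angle between $x$ and $a$. Then
\[
\mathsf f\sim\int|\nabla W(x)|\cos\vartheta\;\phi_\mu^2(x-a)\,dx .
\]
We claim that $\mathsf f\gtrsim I:=\int|\nabla W|\phi_\mu^2(x-a)\,dx$. On each sphere $|x|=s$, the function $\phi_\mu(x-a)$ decreases in $\vartheta$, so the sphere contributes a nonnegative amount. The values of $|x-a|$ for $\vartheta\ge\pi/3$ exceed those for $\vartheta\le\pi/6$ by at least $c\min(s,|a|)$. Let $s\ge s_0$, with $s_0$ a large constant. By \eqref{decay}, the cap $\vartheta\le\pi/3$ then carries nine tenths of the integral of $\phi_\mu^2(x-a)$ over the sphere. So $\mathsf f$ controls the part of $I$ from $|x|\ge s_0$. The remaining part is bounded by a constant times the part from the unit ball centered at $(s_0+2)a/|a|$. Indeed, $|\nabla W|\sim\epsilon^4|x|$ on both sets, and $\phi_\mu(x-a)$ is larger on the second. This proves the claim.

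In this region $\Gamma=(W(a+\cdot)-\cW_\mu(a))\phi_\mu$ is orthogonal to $\phi_\mu$, the ground state of $L_-=-\frac12\Delta+\mu-F(\phi_\mu^2)$. The spectral gap of $L_-$ gives
\[
\|\Gamma\|_{H^1}^2\lesssim\la L_-\Gamma,\Gamma\ra=\frac12\int|\nabla W(a+y)|^2\phi_\mu^2\lesssim\epsilon^3I .
\]
On $\{|y|\le4/\epsilon\}\cup\{|a+y|\le1/\epsilon\}$, H\"older's inequality bounds the $W^{1,6/5}$ norm of $\Gamma$ by $C\epsilon^{-1}\|\Gamma\|_{H^1}\lesssim\mathsf e$. Outside this set $\Gamma=-\bar W\phi_\mu$. The same formula holds on some unit ball inside $\{|y|\le3/\epsilon\}$. So by \eqref{decay} the outer part has norm $O(\|\Gamma\|_2)$.
\end{proof}

\subsection{Completion of the proof}

Use the decomposition \eqref{orth}, and put $\tilde r=r-\chi\varphi_\mu$ and $\tilde R=\cT_\sigma\tilde r$. Then $\tilde r$ is also orthogonal to all the $\zeta_j$. Let $\delta=\|u_0-w_{\sigma_0}\|_{H^1}$, and assume on $[0,T]$ that
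\begin{equation}\label{boot2}
X:=\|\tilde R\|_{L^\infty H^1\cap L^2W^{1,6}}\le\eta,\qquad|v|\le2,\qquad|\mu-\mu_0|\le\eta .
\end{equation}
Conservation of mass gives $|\mu-\mu_0|\lesssim\delta+\eta^2+\epsilon^4$. Conservation of energy then gives $|v|\le\frac32$. It remains to improve the bound on $X$.

Let $\tilde\alpha=(\dot a-v,\ \dot v,\ \dot\gamma-v\cdot\dot a+\frac12|v|^2-\mu+\bar W,\ \dot\mu)$ and $\tilde\cE=\Gamma+\mathcal A_{\tilde\alpha}\Phi-i\partial_t\Phi$. Then
\begin{gather}
i\partial_t\tilde r=L_\mu\tilde r+\tilde\cE+(W(a+\cdot)-\bar W+\mathcal A_{\tilde\alpha})\tilde r+O(\chi\epsilon^2|\tilde r|+|\tilde r|^2+|\tilde r|^5),\label{rt}\\
i\partial_t\tilde R=H\tilde R-\big(g(\cT_\sigma\Phi+\tilde R)-g(\cT_\sigma\Phi)\big)+\cT_\sigma\tilde\cE .\label{Rt}
\end{gather}
The derivative of $\chi$ contributes $O(\epsilon^3|\dot a|)$ to $\partial_t\Phi$, and only where $\mathsf e\sim\epsilon^2$. Pairing \eqref{rt} with the $i\zeta_j$ and using Lemma \ref{force}, we get
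\begin{equation}\label{at}
|\tilde\alpha|+\|\tilde\cE\|_{W^{1,6/5}}\lesssim\mathsf e+(\epsilon^2+\eta)\|\tilde r\|_6 .
\end{equation}

We need the pairing with $\partial_j\phi_\mu$ more precisely. Translation invariance of $S_\mu$ gives
\[
\la\Gamma,\partial_j\Phi\ra=-\frac12\int\partial_jW(a+y)\Phi^2=-m\,\partial_j\cW_\mu(a)+O(\chi\epsilon^6|a|),
\]
because $\Phi^2-\phi_\mu^2$ is radial and of size $\chi\epsilon^2$. Hence $\la\Gamma,\partial_j\phi_\mu\ra=-m\,\partial_j\cW_\mu(a)+O(\chi\epsilon^2\mathsf e)$. The rest of $\tilde\cE$ contributes $-(m+O(\chi\epsilon^2))\dot v_j$. For $|\epsilon a|\ge\frac12$ we also have $|(W(a+\cdot)-\bar W)\nabla\phi_\mu|\lesssim|\Gamma|$, by \eqref{decay}. Therefore
\begin{equation}\label{vdot}
|\dot v+\nabla\cW_\mu(a)|\lesssim\big(\epsilon^2\one_{|\epsilon a|\le1/2}+\|\tilde r\|_6\big)(\mathsf e+\|\tilde r\|_6).
\end{equation}
The Jacobian $n'(a)$ is symmetric, positive and $O(\epsilon)$. Also $\epsilon^2|n(a)|\lesssim\mathsf e$ for $|\epsilon a|\le\frac12$. So \eqref{at} and \eqref{vdot} give
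\[
\frac d{dt}\big(n(a)\cdot v\big)\ge\frac12v\cdot n'(a)v+\mathsf f-C\big(\mathsf e^2+\|\tilde r\|_6^2\big).
\]
Since $\mathsf e^2=\epsilon\mathsf f$ and $|n\cdot v|\le2$, we conclude that
\begin{equation}\label{mor}
\int_0^T\big(\mathsf f+v\cdot n'(a)v\big)\,dt\lesssim1,\qquad\|\mathsf e\|_{L^2_t}\lesssim\sqrt\epsilon .
\end{equation}

Equation \eqref{Rt} has the form $i\partial_t\tilde R=H\tilde R-g'(w)\tilde R+Q\tilde R+\cT_\sigma\tilde\cE$, with $\|Q\|_{L^\infty L^{3/2}}\lesssim\eta+\epsilon^2$. Condition \eqref{path} follows from \eqref{at}. Proposition \ref{locdec} and the Strichartz estimates for $H$ give
\[
\|\tilde R\|_{L^\infty L^2\cap L^2L^6}\lesssim\delta+\sqrt\epsilon+(\eta+\epsilon^2)X .
\]
The equation for $\partial_j\tilde R$ has the same form. Its additional terms, where the derivative falls on $W$ or on $\cT_\sigma\Phi$, are $O(\|\tilde R\|_6)$ in $L^{6/5}$. Also $\la\partial_j\tilde R,\cT_\sigma\zeta_k\ra=O(\|\tilde R\|_6)$. So the same bound holds for $\partial_j\tilde R$, and $X\lesssim\delta+\sqrt\epsilon$. This improves \eqref{boot2}.

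Thus $u$ is global and \eqref{mor} holds with $T=\infty$. Moreover $(i\partial_t+\frac12\Delta)\tilde R\in L^2W^{1,6/5}$, so $\tilde R-U(t)u_+\to0$ in $H^1$ for some $u_+$.

The path $a$ is Lipschitz, and $\mathsf f$ has a positive lower bound on compact subsets of $\{a\ne0\}$. By \eqref{mor}, either $|a(t)|\to\infty$ or $a(t)\to0$. In both cases $\chi$ is eventually constant. Then $\|\Phi\|_2^2$ is strictly increasing in $\mu$ and tends to $2M-\|u_+\|_2^2$, so $\mu(t)$ converges.

If $|a|\to\infty$, then eventually $|\nabla\cW_\mu(a)|\lesssim\mathsf f$. So $\dot v$ is integrable by \eqref{vdot}, and (i) holds. If $a\to0$, then $v$ is Lipschitz and lies in $L^2(0,\infty)$ by \eqref{mor}. So $v\to0$, and (ii) holds with $\Phi_+=\phi_{\mu_+}+\varphi_{\mu_+}$.

Case (i) occurs by Theorem \ref{thm1}. Case (ii) occurs for all radial data near $\phi_{\mu_0}$, since then $a(t)=0$ by the uniqueness in \eqref{orth}.\qed

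\section{The proof of Propositions \ref{locdec}--\ref{beam}}\label{sec-lin}

\subsection{A key lemma}

Fix a smooth nonincreasing function $\Theta$ with $\Theta=1$ on $(-\infty,-1]$ and $\Theta=0$ on $[1,\infty)$. For $\lambda\in\R$ and $0<d\le1$, let $\Pi$ be the Fourier multiplier with symbol $\Theta((\xi_1-\lambda)/d)$. It is bounded on $L^2$ and $L^6$, uniformly in $\lambda$ and $d$. Put $\Pi_s=\Pi$ for $s>0$ and $\Pi_s=1-\Pi$ for $s<0$. A solution of $(i\partial_t+\frac12\Delta)z=\mathcal F$ on $[t_1,T]$ satisfies
\begin{equation}\label{two}
z(t)=\Pi U(t-t_1)z(t_1)+(1-\Pi)U(t-T)z(T)-i\int_{t_1}^T\operatorname{sgn}(t-s)\,\Pi_{t-s}U(t-s)\mathcal F(s)\,ds .
\end{equation}

\begin{lem}\label{nonst}
Let $k(s,\cdot)$ be supported in $\{y_1\le y^0(s)\}$. For $t\ge1$ let $J_t\subset[1,\infty)$ be an interval such that
\begin{equation}\label{sep}
x^0(t)-y^0(s)\ge\lambda(t-s)+2d\max(t,s)\qquad\text{for all }s\in J_t .
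\end{equation}
Then $e(t)=\one_{x_1\ge x^0(t)}\int_{J_t}\Pi_{t-s}U(t-s)k(s)\,ds$ satisfies
\[
\|e\|_{L^2L^6}+\sup_{t\ge1}t^2\|e(t)\|_2\le Cd^{-11}\|k\|_*
\]
with an absolute constant $C$.
\end{lem}

\begin{proof}
Let $t'=t-s$. The operator $\Pi_{t'}U(t')$ is the product of the free group $U_\perp(t')$ in $(x_2,x_3)$ and a convolution in $x_1$. The convolution kernel is an oscillatory integral with phase $(x_1-y_1)\xi_1-t'\xi_1^2/2$. Let $x_1\ge x^0(t)$ and $y_1\le y^0(s)$. By \eqref{sep}, on the support of the symbol the derivative of the phase is at least
\[
\varkappa:=x_1-y_1-\lambda t'-d|t'|\ge d\big(\max(t,s)+|x_1-x^0|+|y_1-y^0|\big)\ge d|t'| .
\]
It grows with slope $|t'|$ along the half-line that carries the symbol.

Integrate by parts six times. The terms in which $\Theta$ is differentiated live on an interval of length $2d$ and contribute $O(d^{-5}\varkappa^{-6})$. The remaining term contributes $O(|t'|^5\varkappa^{-11})$, which obeys the same bound. So the kernel is at most
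\[
Cd^{-11}t^{-2}s^{-2}\la x_1-x^0\ra^{-1}\la y_1-y^0\ra^{-1}.
\]
By H\"older's inequality in $y_1$, for fixed $(t,x_1)$ we have $e(t,x_1,\cdot)=\int_{J_t}U_\perp(t-s)k_1(s)\,ds$ with
\[
\|k_1(s)\|_{L^{6/5}(\R^2)}\lesssim d^{-11}t^{-2}\la x_1-x^0\ra^{-1}k_2(s),\qquad k_2(s)=s^{-2}\|k(s)\|_{6/5}.
\]
Note that $\|k_2\|_{L^1\cap L^2}\lesssim\|k\|_*$. The $L^2$ bound follows from the dual Strichartz estimate on $\R^2$ for the pair $(3,6)$. For the other bound, use $\|U_\perp(t')\|_{L^{6/5}\to L^6}\lesssim|t'|^{-2/3}$. The convolution of $k_2$ with $|t|^{-2/3}$ lies in $L^2+L^\infty$, so its product with $t^{-2}$ lies in $L^2(1,\infty)$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Proposition \ref{ext}]
For $\ell'>0$, condition \eqref{sep} holds for all $s,t\ge1$ with
\begin{equation}\label{geom}
x^0(t)=(\ell'+4d)t,\qquad y^0(s)=\ell's,\qquad\lambda=\ell'+2d,
\end{equation}
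because then $x^0-y^0-\lambda(t-s)=2d(t+s)$. Use \eqref{two} on $\{x_1\ge x^0(t)\}$. Treat the part of $Qz+k$ outside $\Omega_{\ell'}$ by Lemma \ref{nonst}, and everything else by the free Strichartz estimates. Do the same in all six directions $\pm x_j$. With $X(\ell')=\|\one_{\Omega_{\ell'}}z\|_{L^2L^6}$, we obtain for $\ell'\ge\ell$
\[
X(\ell'+4d)\le C\big(\|z\|_{L^\infty L^2}+\|f\|_\cN+\|\one_{\Omega_\ell}k\|_\cN+d^{-11}\|Qz+k\|_*\big)+C\eta_0X(\ell').
\]
The constant $C$ is absolute, and we choose $\eta_0$ with $C\eta_0\le2^{-12}$. Iterate along $\ell_n=\ell(1+2^{-n})$, with $4d_n=\ell_n-\ell_{n+1}$. The series $\sum2^{-12n}d_n^{-11}$ is $O(\ell^{-11})$. The remainder $2^{-12n}X(\ell_n)$ tends to zero because $z\in L^2L^6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{beam}]
We have $\|Z(t)\|_2\lesssim t\|k\|_*$. Outside the set $|x-bte_1|\le2\eta bt$, the weight in $Y$ is at most $e^{-c_0\eta bt}$. So it suffices to estimate $Z$ on this set.

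Let $\Lambda=\eta^{-1/4}$ and $d=\eta b$. Let $\Pi^0$ and $\Pi^1$ be the multipliers $\Pi$ with $\lambda=b/2$ and $\lambda=\Lambda$. Let $\Xi_\pm$ have symbols $\Theta((10\Lambda\eta\mp\xi_2)/d)$, and put $\Xi_0=1-\Xi_+-\Xi_-$. Then $1=\mathcal G+\mathcal B$, where
\[
\mathcal G=(1-\Pi^0)\Xi_0+(1-\Pi^1)(1-\Xi_0),\qquad\mathcal B=\Pi^0\Xi_0+\Pi^1(\Xi_++\Xi_-).
\]
Hence
\begin{equation}\label{Zsplit}
Z(t)=\mathcal GU(t-T)Z(T)+i\int_t^T\mathcal GU(t-s)k\,ds-i\int_{t_1}^t\mathcal BU(t-s)k\,ds .
\end{equation}

We claim that on our set both integrals have $L^2$ norm at most $C_{\eta,b}t^{-2}\|k\|_*$. A multiplier in one variable commutes with cutoffs in another, so we may apply Lemma \ref{nonst} one variable at a time. In the variable $x_1$, take $x^0=(1-2\eta)bt$ and $y^0=\eta bs$. For $\lambda=b/2$, \eqref{sep} holds for all $s$. For $\lambda=\Lambda$, it holds when $t-s\le bt/(2\Lambda)$. This covers every term except $\Pi^1\Xi_\pm$ with $t-s\ge bt/(2\Lambda)$. For those terms use the variable $\mp x_2$, with $x^0=-2\eta bt$, $y^0=\eta bs$ and $\lambda=-10\Lambda\eta$. Then \eqref{sep} holds because $10\Lambda\eta(t-s)\ge5\eta bt$. The claim follows.

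It remains to bound the first term of \eqref{Zsplit}. The symbol of $\Xi_0$ is supported in $|\xi_2|\le11\Lambda\eta$. Bernstein's inequality in $x_2$ and the endpoint Strichartz estimate give
\[
\|\Xi_0U(t)\varphi\|_Y\lesssim(\Lambda\eta)^{1/6}\|\varphi\|_2=\eta^{1/8}\|\varphi\|_2 .
\]
Next let $z=(1-\Pi^1)U(t)\varphi$, whose frequencies satisfy $\xi_1\ge\Lambda-1$. The function
\[
f_0(s)=\frac{1-\cos s}{s^2}+\frac{1+\cos s}{(s-\pi)^2}
\]
is comparable to $\la s\ra^{-2}$ and has Fourier support in $[-1,1]$. Let $f_1$ be a bounded primitive of $f_0^2$, and put $z_1=f_0(x_1-a_1(t))z$. Then
\[
\frac d{dt}\int f_1(x_1-a_1)|z|^2=\int\big(\Im(\bar z_1\partial_1z_1)-\dot a_1|z_1|^2\big)\ge(\Lambda-2-C_0)\|z_1\|_2^2 .
\]
This holds for $\varphi\in H^1$. Integrating in $t$ and using density, we get $\|z\|_Y\lesssim\Lambda^{-1/2}\|\varphi\|_2=\eta^{1/8}\|\varphi\|_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{locdec}]
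In this proof $\|f\|=\|\la t\ra^\beta e^{-c_0|y|}f\|_{L^2L^2}$. Consider first the soliton at rest, and put
\[
\mathcal K_0f(t)=i\int_{t_1}^te^{-i\mu_0(t-s)}U(t-s)g'(\phi_{\mu_0})f(s)\,ds .
\]
The function $f_1=\mathcal K_0f$ solves $i\partial_tf_1=L_{\mu_0}f_1-g'(\phi_{\mu_0})(f-f_1)$ with $f_1(t_1)=0$. By \eqref{rss} and the boundedness of \eqref{kern}, $\|P_cf_1\|\lesssim\|f-f_1\|$. Writing $f=P_cf_1+P_c(f-f_1)+(1-P_c)f$, we obtain
\begin{equation}\label{apriori}
\|f\|\lesssim\|f-\mathcal K_0f\|+\|(1-P_c)f\| .
\end{equation}

Now let $f=\cT_\sigma^{-1}z$. Then $f-\mathcal Kf=\cT_\sigma^{-1}z_0$, where
\[
\mathcal Kf(t)=i\int_{t_1}^t\cT_{\sigma(t)}^{-1}e^{-i(t-s)\tilde H}\cT_{\sigma(s)}\,g'(\phi_{\mu(s)})f(s)\,ds .
\]
Also $\|(1-P_c)f\|\lesssim\eta\|f\|+\sum_j\|\la t\ra^\beta\la z,\cT_\sigma\zeta_j\ra\|_{L^2_t}$. By \eqref{apriori}, it suffices to show that $\mathcal K-\mathcal K_0$ has small norm.

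By unitarity and \eqref{disp}, both integrands are $O(\la t-s\ra^{-3/2})$ as operators on the weighted $L^2_y$ space. The restriction of \eqref{kern} to $t-s\notin[A^{-1},A]$ has norm tending to zero as $A\to\infty$. So we fix a large $A$ and consider $t-s\in[A^{-1},A]$.

In this range, replacing $e^{-i(t-s)\tilde H}$ by $U(t-s)$ costs $O(A\epsilon^2)$ if $\tilde H=H$. Replacing $\mu(s)$ by $\mu_0$ costs $O(\eta)$. Let $\bar v=(a(t)-a(s))/(t-s)$. The kernel of $\cT_{\sigma(t)}^{-1}U(t-s)\cT_{\sigma(s)}$ at $(y,y')$ is the kernel of $U(t-s)$ multiplied by
\[
\exp i\Big((\bar v-v(t))\cdot y-(\bar v-v(s))\cdot y'+\tfrac12(t-s)|\bar v|^2-\gamma(t)+\gamma(s)\Big).
\]
By \eqref{path}, on $[s,t]$ we have $\dot\gamma=\frac12|\dot a|^2+\mu_0+O(\eta)$ and $|\dot a-\bar v|+|v-\bar v|=O_A(\eta)$. Since $\bar v$ is the mean of $\dot a$, the phase equals $-\mu_0(t-s)+O_A(\eta(1+|y|+|y'|))$. After inserting the exponential weights, the two integrands therefore differ by $O_A(\eta)$ in Hilbert--Schmidt norm. Choosing $\eta$ and $\epsilon$ small in terms of $A$ completes the proof.
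\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. H. Ardila and R. Carles, \emph{Soliton dynamics for the cubic-quintic nonlinear Schr\"odinger equation with a potential}, arXiv:2609.25648.

\bibitem{BLM} L. Baker, X. Li and J. Murphy, \emph{Approximate traveling waves for the focusing NLS with an external potential}, arXiv:2608.03915.

\bibitem{Bam} D. Bambusi, \emph{Asymptotic stability of ground states in some Hamiltonian PDEs with symmetry}, Comm. Math. Phys. 320 (2013), 499--542.

\bibitem{BM} D. Bambusi and A. Maspero, \emph{Freezing of energy of a soliton in an external potential}, Comm. Math. Phys. 344 (2016), 155--191.

\bibitem{Bec} M. Beceanu, \emph{New estimates for a time-dependent Schr\"odinger equation}, Duke Math. J. 159 (2011), 417--477.

\bibitem{BJ} J. Bronski and R. Jerrard, \emph{Soliton dynamics in a potential}, Math. Res. Lett. 7 (2000), 329--342.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

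\bibitem{Cu} S. Cuccagna, \emph{On asymptotic stability of moving ground states of the nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. 366 (2014), 2827--2888.

\bibitem{CM1} S. Cuccagna and M. Maeda, \emph{On weak interaction between a ground state and a non-trapping potential}, J. Differential Equations 256 (2014), 1395--1466.

\bibitem{CM2} S. Cuccagna and M. Maeda, \emph{On weak interaction between a ground state and a trapping potential}, arXiv:1404.6308.

\bibitem{CM3} S. Cuccagna and M. Maeda, \emph{A survey on asymptotic stability of ground states of nonlinear Schr\"odinger equations II}, arXiv:2009.00573.

\bibitem{DSY} Q. Deng, A. Soffer and X. Yao, \emph{Soliton-potential interactions for nonlinear Schr\"odinger equation in $\R^3$}, arXiv:1702.04115.

\bibitem{En} V. Enss, \emph{Asymptotic completeness for quantum mechanical potential scattering I}, Comm. Math. Phys. 61 (1978), 285--291.

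\bibitem{FGJS} J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal, \emph{Solitary wave dynamics in an external potential}, Comm. Math. Phys. 250 (2004), 613--642.

\bibitem{GS} Z. Gang and I. M. Sigal, \emph{Relaxation of solitons in nonlinear Schr\"odinger equations with potential}, Adv. Math. 216 (2007), 443--490.

\bibitem{Go} M. Goldberg, \emph{Dispersive bounds for the three-dimensional Schr\"odinger equation with almost critical potentials}, Geom. Funct. Anal. 16 (2006), 517--536.

\bibitem{Gr} G. M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys. 132 (1990), 73--101.

\bibitem{HZ} J. Holmer and M. Zworski, \emph{Soliton interaction with slowly varying potentials}, Int. Math. Res. Not. (2008), Art. ID rnn026.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

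\bibitem{Ke} S. Keraani, \emph{Semiclassical limit for nonlinear Schr\"odinger equation with potential II}, Asymptot. Anal. 47 (2006), 171--186.

\bibitem{MMT} Y. Martel, F. Merle and T.-P. Tsai, \emph{Stability in $H^1$ of the sum of $K$ solitary waves for some nonlinear Schr\"odinger equations}, Duke Math. J. 133 (2006), 405--466.

\bibitem{NR} I. Naumkin and P. Rapha\"el, \emph{On travelling waves of the non linear Schr\"odinger equation escaping a potential well}, arXiv:1810.13031.

\bibitem{RSS1} I. Rodnianski, W. Schlag and A. Soffer, \emph{Dispersive analysis of charge transfer models}, Comm. Pure Appl. Math. 58 (2005), 149--216.

\bibitem{RSS2} I. Rodnianski, W. Schlag and A. Soffer, \emph{Asymptotic stability of $N$-soliton states of NLS}, arXiv:math/0309114.

\bibitem{Tao} T. Tao, \emph{A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial Differ. Equ. 4 (2007), 1--53.

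\bibitem{We} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985), 472--491.

\bibitem{YZL} B. Yang, L. Zhang and B. Liu, \emph{Nonradial threshold scattering for the planar cubic-quintic NLS}, arXiv:2611.23741.

\end{thebibliography}
\end{document}
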